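# Heavy Majorana neutrinos at $e^+e^-$ colliders: the complete first order in the width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the cross section for $e^+e^-\to W^+W^+\ell^-\ell'^-$ in closed form, to first order in the width $\Gamma$ of a heavy Majorana neutrino $N$ of mass $M\gg M_W$ which mixes with $\mu$ and $\tau$. The result includes the singly resonant diagrams, allows arbitrary neutral-current couplings, and holds below, at and above the $NN$ threshold. For a sequential $N$, the doubly resonant diagram alone is too low by a factor 2.5 at $\sqrt s=2M$ and by a factor 71 at $\sqrt s=\sqrt2M$. Above threshold, one-loop corrections enter at the same order as the off-shell effects. We calculate them for a singlet $N$ with arbitrary $U(1)$ charges, and find that they can cancel the tree-level effect.

PACS numbers: 14.60.St, 11.30.Fs, 13.66.Hk

&nbsp;

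It is still unknown whether neutrinos are Dirac or Majorana particles. For a heavy neutrino $N$, the question could be decided by the reaction $e^+e^-\to W^+W^+\ell^-\ell'^-$, which changes lepton number by two units. On-shell pair production [1] and the correlated decays of the pair [2] are known analytically. Cvetič, Kim and Kim [3] allowed both $N$'s to be off shell and integrated the doubly resonant diagrams numerically. They found a signal below the pair threshold and finite-width effects above it. Later, the full tree-level reaction $e^+e^-\to N\ell W$ was simulated for a singlet $N$ [4,5], and on-shell pair production through a $Z'$ was studied [6].

The off-shell terms of Ref. [3] are of order $\Gamma/M$, and two further contributions have the same order. One comes from the singly resonant diagrams required by gauge invariance. The other, present above threshold, comes from loops containing the coupling that generates $\Gamma$. No tree-level simulation contains it.

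We obtain all three contributions analytically, for $M\gg M_W$ and no mixing with the electron. The result is Eq. (16). To our knowledge, neither its closed form nor the combination of off-shell and loop terms has appeared before. We use the pole expansion [7] and the expansion of Breit–Wigner factors in distributions [8]. That nonresonant terms are of leading order at a $P$-wave threshold is known from squark and top production [9].

Our starting point is the Lagrangian of Ref. [3],

$$
\mathcal L=-\frac{g A_{NZ}}{4\cos\theta_W}\,\bar N\gamma^\mu\gamma_5N\,Z_\mu-\frac g{\sqrt2}\sum_{j=\mu,\tau}\left(B_j\,\bar\ell_j\gamma^\mu P_LN\,W^-_\mu+{\rm h.c.}\right),
\tag{1}
$$

with $H=\sum_j|B_j|^2\ll1$. Light fermion masses are neglected. For $M\gg M_W$ and $\sqrt s-M\gg M_W$, the $W^+$'s are longitudinal and can be replaced by Goldstone bosons $\phi^+$ [10]. The error is of order $M_W^2/M^2$, up to logarithms. The charged current becomes $y_j\bar\ell_jP_RN\phi^-+{\rm h.c.}$, where

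$$
y^2\equiv\sum_j|y_j|^2=\frac{g^2HM^2}{2M_W^2},\qquad \sum_j\Gamma(N\to\ell_j^-W^+)=\frac{y^2M}{32\pi}\equiv b\,\Gamma .
\tag{2}
$$

The electron has no such coupling, so only $s$-channel vector bosons $V$ contribute. For a given electron chirality $h$ they combine into one current,

$$
z_\ell\,\bar\ell\gamma^\mu P_L\ell+iz_\phi\,\phi^-\overleftrightarrow{\partial^\mu}\phi^++\frac{z_N}2\bar N\gamma^\mu\gamma_5N,\qquad z_f=\sum_V\frac{g^V_{e,h}\,g^V_f\,s}{s-M_V^2}.
\tag{3}
$$

We take the $z_f$ real and otherwise arbitrary. Two classes of models are of interest.

- **Class I:** $\gamma$ and $Z$ exchange, with $z_\phi=-z_\ell$ and $z_N=A_{NZ}z_\nu$. The sequential neutrino of Ref. [3] has $A_{NZ}=-1$.
- **Class II:** renormalizable models with a singlet $N$ and any number of extra $U(1)$ factors. Gauge invariance gives $z_N=z_\ell+z_\phi$. If $N$ decays only through $y$, as we assume, then $b=1/4$.

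The minimal seesaw, $z_N=0$, belongs to both. We sum over final flavors and write

$$
\sigma=\frac1{48\pi s}\sum_hR_h ,
\tag{4}
$$

so that a massless Weyl pair of charge $z$ has $R=z^2$. Invariants are measured in units of $s$, and

$$
m=M^2/s,\qquad \beta^2=1-4m,\qquad L=\ln(1/m),\qquad \epsilon=m\Gamma/M .
$$

We first expand in the width. The leptons can be paired with the $W$'s in two ways. For one pairing, let $a_i=m+u_i$ be the squared masses of the pairs. The amplitude then has the form

$$
\frac{\mathcal R}{(u_1+i\epsilon)(u_2+i\epsilon)}+\frac{\mathcal S_1}{u_1+i\epsilon}+\frac{\mathcal S_2}{u_2+i\epsilon},
$$

with numerators of order $y^2\propto\epsilon$. Away from threshold we use

$$
\frac1{u^2+\epsilon^2}=\frac\pi\epsilon\,\delta(u)+{\rm f.p.}\frac1{u^2}+O(\epsilon),\qquad {\rm Re}\,\frac1{u+i\epsilon}={\rm PV}\frac1u+O(\epsilon),
\tag{5}
$$

where f.p. is the Hadamard finite part. Imaginary parts multiply parity-odd traces, which vanish after the angular integration.

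Terms with two $\delta$ functions give on-shell pair production. Terms with one give the reaction $e^+e^-\to N\ell^-W^+$, whose rate we call $R_3$, followed by the decay of $N$. The two choices of the on-shell pair compensate the remaining symmetry factor $1/2$. Terms with none are $O(\epsilon^2)$.

The interference of the two pairings contains four resonant denominators, in four independent invariants, each to the first power. Such denominators can produce logarithms of $\epsilon$ but no inverse powers, so this term is also of second order. Hence

$$
R_{\rm tree}=b^2z_N^2\beta^3\,\Theta(\beta^2)+b\;{\rm f.p.}\,R_3+O(\epsilon^2),
\tag{6}
$$

where error estimates are understood up to logarithms.

Let the current carry momentum $Q$ and polarization $\eta$, with $\eta\cdot Q=0$, and produce $\ell^-(l)\,\phi^+(k)\,N(p)$. Define

$$
a=(l+k)^2=m+u,\qquad r=(p+k)^2=1-x_1,\qquad w=(p+l)^2=1-x_2 .
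$$

Then $a+r+w=1+m$, and the physical region is $a\ge0$, $rw\ge m$. The three diagrams give

$$
y\,\bar u(l)\left[z_N\frac{P_R(\not l+\not k+M)\not\eta\gamma_5}{u}-z_\ell\frac{\not\eta(\not p+\not k)P_R}{r}+z_\phi\frac{2k\cdot\eta\,P_R}{w}\right]v(p).
\tag{7}
$$

Using $\bar u\not l=0$ and $MP_Lv=-\not pP_Rv$, this equals $y\,\bar u\sum_i\alpha_ie_iP_Rv$, with $e_1=\not\eta\not p$, $e_2=\not\eta\not k$, $e_3=2k\cdot\eta$ and

$$
\alpha_1=\frac{z_N}u-\frac{z_\ell}r,\qquad \alpha_2=-\frac{z_N}u-\frac{z_\ell}r,\qquad \alpha_3=\frac{z_N}u+\frac{z_\phi}w .
$$

Averaging over the beam direction amounts to setting $\sum\eta_\mu\eta_\nu=-g_{\mu\nu}+Q_\mu Q_\nu$. The traces $G_{ij}=\frac12\sum_\eta{\rm Tr}[\not l\,e_i\not p\,\bar e_j]$ are

$$
\begin{aligned}
G_{11}&=m[x_1(2+m-a)-a], & G_{12}&=m(a+x_1x_2),\\
G_{22}&=(x_2-a)(a+x_1x_2), & G_{13}&=m(x_1x_2-2a),\\
G_{33}&=x_2^2(x_1-a), & G_{23}&=x_2(x_1x_2-a).
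\end{aligned}
\tag{8}
$$

The three-body phase space is $da\,dr/128\pi^3$, and a unit-charge Weyl pair gives $1/4\pi$ in the same normalization. Therefore

$$
{\rm f.p.}\,R_3=\frac{b\,\Gamma}{\pi M}\,I,\qquad I={\rm f.p.}\!\int da\,dr\sum_{ij}\alpha_i\alpha_jG_{ij}\equiv\sum_{f,f'=N,\ell,\phi}z_fz_{f'}I_{ff'} .
\tag{9}
$$

Below threshold the integrand is also the Dalitz distribution of the signal.

For the terms containing $z_N$ we integrate first at fixed $u$. Put $1-u=2\sqrt m\cosh\theta$ and $\sqrt\lambda=2\sqrt m\sinh\theta$, with $0\le\theta\le L/2$. Then $r$ and $w$ run between $\sqrt m\,e^{\mp\theta}$. The other terms are integrated first at fixed $r$ or $w$. This gives

$$
\begin{aligned}
I_{NN}&={\rm f.p.}\!\int du\,\sqrt\lambda\left[\frac{2m\beta^2}{u^2}+\frac{1-8m}u-m-\frac{1+u}2\right],\\
I_{N\ell}&={\rm PV}\!\int\frac{du}u\left[\sqrt\lambda\left(3m+\frac{3u+u^2}2\right)-4m(1-m-u)\theta\right],\\
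I_{N\phi}&={\rm PV}\!\int\frac{du}u\left[\sqrt\lambda\left(m+\frac{u+u^2}2\right)-2m(2m+u)\theta\right],\\
I_{\ell\ell}&=\int_m^1dr\,\frac{(1-r)^2(2+r)(r^2-m^2)}{2r^3},\qquad I_{\phi\phi}=\int_m^1dw\,\frac{(1-w)^3(w-m)^2}{w^3},\\
I_{\ell\phi}&=\int_m^1dw\left[\frac{m^2}{w^2}-(1+m-w)^2+2m\,\frac{1+m-w}w\ln\frac{w(1+m-w)}m\right].
\end{aligned}
\tag{10}
$$

Besides $L$, three transcendental functions occur. With $\theta_0={\rm artanh}\,\beta$, $\chi=\theta_0-i\pi/3$, and $\beta=i|\beta|$ below threshold, they are

$$
\begin{aligned}
P&={\rm PV}\!\int\frac{d\theta}u={\rm Re}\,\frac{3\chi}\beta,\qquad D={\rm PV}\!\int\frac{2\theta\,du}u=\frac{L^2}4+3\,{\rm Re}\,\chi^2,\\
J&=\int\frac{dr\,dw}{rw}=\frac{L^2}2-\frac{\pi^2}6+2L\ln(1+m)-2\,{\rm Li}_2(-m).
\end{aligned}
\tag{11}
$$

To obtain $D$, integrate by parts and insert $|u|=\sqrt m\,e^\theta|1-e^{\theta_0-\theta}||1-e^{-\theta_0-\theta}|$. The resulting dilogarithms have arguments $(1\pm\beta)/2$ and $e^{\pm\theta_0}$. They reduce to logarithms by the reflection and inversion formulas.

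The remaining integrals are elementary. In particular,

$$
{\rm PV}\!\int du\,\frac{\sqrt\lambda}u=\beta^2P-\frac L2-(1-m),\qquad {\rm f.p.}\!\int du\,\frac{\sqrt\lambda}{u^2}=\frac L2-P-\frac{1-m}m .
$$

We find, for all $0<m<1$,

$$
\begin{aligned}
I_{NN}&=\beta^2(1-10m)P-\left(\tfrac12-6m+3m^2\right)L-\tfrac13(1-m)(10-44m+m^2),\\
I_{N\ell}&=3m\beta^2P-2m(1-m)D-m\left(\tfrac32-2m\right)L+\tfrac16(1-m)(5-34m-m^2),\\
I_{N\phi}&=m\beta^2P-2m^2D-m\left(\tfrac52+m\right)L+\tfrac16(1-m)(2+11m-m^2),\\
I_{\ell\ell}&=L-\tfrac{11}6+3m-\tfrac32m^2+\tfrac13m^3,\\
I_{\phi\phi}&=(1+6m+3m^2)L-\tfrac{10}3-3m+6m^2+\tfrac13m^3,\\
I_{\ell\phi}&=2m(1+m)(J-L)-\tfrac13+5m-5m^2+\tfrac13m^3 .
\end{aligned}
\tag{12}
$$

The expansion (5) fails for $|\beta^2|\lesssim\epsilon$. There we need the doubly resonant term with both neutrinos off shell. Its numerator is proportional to $M\bar u(l_1)(\not q_1\not\eta+\not\eta\not q_2)P_Rv(l_2)$, where $q_i$ are the pair momenta. The decay-angle average replaces $l_i$ by $q_i/2$ in the trace. The term then becomes $b^2z_N^2$ times the integral of

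$$
F=\frac{\sqrt\lambda}{4m}\left[2(a_1+a_2)\lambda+3(u_1-u_2)^2(1-a_1-a_2)\right]
\tag{13}
$$

against two normalized Lorentzians of half-width $\epsilon$. Here $\lambda=\beta^2-2(u_1+u_2)+(u_1-u_2)^2$.

For small $\beta^2$ and $u_i$, the leading part of $F$ is $(\beta^2-2u_1-2u_2)_+^{3/2}$. The variable $2(u_1+u_2)$ has a Lorentzian distribution of half-width $4\epsilon$. The Poisson formula therefore gives ${\rm Re}(\beta^2+4i\epsilon)^{3/2}$, plus terms analytic in $\beta^2$ that come from large $|u_i|$ and are already contained in $I$.

The rest of $F$ has degree $5/2$ in $(\beta^2,u_1,u_2)$, so its first-order expansion has a uniform error $O(\epsilon^2)$. The same holds for the interference with the singly resonant diagrams, whose nonanalytic part starts at $\epsilon|\beta|^3$, as Eq. (12) confirms. It thus suffices to replace $\beta^3\Theta(\beta^2)$ by ${\rm Re}(\beta^2+4i\epsilon)^{3/2}$ and to subtract the doubly counted first-order term, $-6\epsilon|\beta|\Theta(-\beta^2)$.

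We now turn to loops of order $y^2$. No light particle couples diagonally to $N$ through $y$. A loop that links a decay to the production, or to the other decay, therefore removes a resonance and contributes at second order. Corrections to the decays are contained in the physical $b$ and $\Gamma$. Only the on-shell production vertex remains. For a Majorana pair it has a single transverse form factor, a shift $\delta z_N$.

Consider class II, with the Higgs mass also neglected. Let $\langle\dots\rangle$ be the integral over Feynman parameters $x,x'\ge0$ with $x_0=1-x-x'\ge0$, and put

$$
E=xx'+mx_0(1-x_0),\qquad \kappa=y^2/16\pi^2 .
$$

The combined denominator of the triangle diagrams is $-E$. The two directions of lepton flow cancel the vector part and double the axial part. The finite numerator of the diagram with the current on the lepton reduces between the spinors to $(xx'-mx_0^2)\not\eta\gamma_5$. That of the diagram with the current on the scalar is odd under $x\leftrightarrow x'$ and drops out. For one component of the doublets we obtain

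$$
\frac{{\rm Re}\,\delta z_N}\kappa=z_\ell\left\langle\Lambda-2-\ln E+\frac{mx_0}E\right\rangle+z_\phi\langle\Lambda-\ln E\rangle-\frac{z_N}2(\Lambda+L),
\tag{14}
$$

where $\Lambda$ is the $\overline{\rm MS}$ pole plus $\ln(\mu^2/s)$. The last term is the residue of the $N$ propagator, whose inverse is $\not p\,[1+\frac\kappa2(\Lambda+2-\ln(-p^2))]-M_0$. Since $\langle1\rangle=1/2$, the divergence cancels when $z_N=z_\ell+z_\phi$.

The scalar triangle with massless internal lines is [11]

$$
C=\left\langle\frac1E\right\rangle=\frac2\beta\left[{\rm Li}_2\!\left(\frac{1+\beta}2\right)-{\rm Li}_2\!\left(\frac{1-\beta}2\right)+L\,\theta_0\right].
$$

Contracting the vector integral with an external momentum gives $C_1\equiv\langle x/E\rangle=(L-mC)/\beta^2$. The trace of the tensor integral gives $\langle\ln E\rangle=mC_1-\frac32$. Also, $\langle x_0/E\rangle=C-2C_1$.

We add the two doublet components, put $\bar z=(z_\ell+z_\nu)/2$, and use $\kappa=\Gamma/2\pi M$. The correction $2b^2\beta^3z_N\,{\rm Re}\,\delta z_N$ then equals $b^2(\Gamma/\pi M)\,U$, with

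$$
U=\beta^3z_N\left[z_N(3-L-2mC_1)+2\bar z\,(mC-2mC_1-1)\right]\Theta(\beta^2).
\tag{15}
$$

Collecting all terms, we arrive at

$$
\boxed{\;\frac R{b^2}=z_N^2\,{\rm Re}\left(\beta^2+4im\frac\Gamma M\right)^{3/2}+\frac\Gamma{\pi M}\Big[I+6\pi m\,z_N^2|\beta|\,\Theta(-\beta^2)+U\Big]\;}
\tag{16}
$$

with an error of order $(\Gamma/M)^2$, uniformly through the threshold. In class II this is the complete first order in $y^2$. In class I it is complete below and at threshold. Above threshold, with $A_{NZ}\ne0$, the loop term depends on the ultraviolet completion of Eq. (1). One should then omit $U$ and read $z_N$ as the on-shell form factor.

The high-energy limit provides a check. For $m\to0$,

$$
I\to z_N^2\left(L-\tfrac{10}3\right)+z_\ell^2\left(L-\tfrac{11}6\right)+z_\phi^2\left(L-\tfrac{10}3\right)+\tfrac53z_Nz_\ell+\tfrac23z_\phi(z_N-z_\ell).
$$

Per doublet component, the inclusive rate receives $\kappa I$ from real emission and $\kappa z_N[z_N(3-L)-2z_\ell]$ from Eq. (14). The analogous vertex corrections to lepton and scalar pairs add $\kappa z_\ell[z_N-3z_\phi-z_\ell(L+\frac32)]$ and $\kappa z_\phi^2(\frac32-L)$. All logarithms cancel, and the sum is $-\frac32\kappa(z_N^2+z_\ell^2)$. This is the value required by the Yukawa term of the two-loop gauge $\beta$ function [12].

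To compare with Ref. [3], we replace the $W$ polarization vector by $k/M_W$ in their $s$-channel diagram. This gives the first term of Eq. (7), plus a contact term $z_Ne_1/m$ which the omitted diagrams would cancel. By Eq. (8), the contact term multiplies the integrand of $I_{NN}$ in Eq. (10) by $a/m$. Their calculation thus corresponds to $I=z_N^2I_{\rm DR}$, where

$$
I_{\rm DR}=3\beta^2(1-6m)P-\tfrac32(1-13m+2m^2)L+\frac{(1-m)(3-85m+143m^2-m^3)}{8m}.
\tag{17}
$$

It grows as $3s/8M^2$, whereas the complete $I$ grows only logarithmically.

For $\sqrt s=500$ GeV, $H=0.122$ and $b=1/2$, Eq. (17) gives $\sigma(M=255\text{ GeV})/\sigma(M=200\text{ GeV})\simeq2.4\times10^{-3}$. The table of Ref. [3] gives $2.2\times10^{-3}$. The difference has the expected size $M_W^2/M^2$.

In class I, $I=z_N^2I_{NN}+2z_Nz_\ell K_1+z_\ell^2K_2$, with $K_1=I_{N\ell}-I_{N\phi}$ and

$$
K_2=I_{\ell\ell}+I_{\phi\phi}-2I_{\ell\phi}=(2+10m+7m^2)L-4m(1+m)J-\tfrac92-10m+\tfrac{29}2m^2 .
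$$

For $s\gg M_Z^2$ and $t=\tan^2\theta_W$, the charges $(z_\ell,z_\nu)$ are $\frac{g^2}4(t+1,\,t-1)$ for left-handed electrons and $\frac{g^2}2(t,\,t)$ for right-handed ones. Table I lists values of the resulting formulas.

| $\sqrt s/M$ | $\sqrt2$ | $\sqrt3$ | $2$ | $2.5$ | $5$ |
|---|---|---|---|---|---|
| Minimal seesaw, $K_2$ | 0.0274 | 0.120 | 0.243 | 0.539 | 2.24 |
| Sequential, $I_{\rm DR}$ | 0.00184 | 0.0358 | 0.921 | −1.58 | 6.98 |
| Sequential, all tree diagrams | 0.131 | 0.623 | 2.31 | 1.02 | 4.75 |
| $B-L$, tree level, $I$ | 0.110 | 0.523 | 2.10 | 0.478 | 1.41 |
| $B-L$, complete, $I+U$ | 0.110 | 0.523 | 2.10 | 0.390 | −0.02 |

**Table I.** First-order coefficients. The third row is $\sum_hI/\sum_hz_N^2$ for $t=0.30$. The last two rows refer to $Z'$ exchange alone, with $z_N=z_\ell=\bar z=1$ and $z_\phi=0$.

For a sequential $N$, the complete rate exceeds the doubly resonant one by factors 71, 17 and 2.5 at $\sqrt s/M=\sqrt2$, $\sqrt3$ and $2$. At $\sqrt s=2.5M$ the added diagrams reverse the sign of the tree-level width correction.

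In the $B-L$ case, even the full set of tree diagrams is insufficient above threshold. At $\sqrt s=5M$ it gives a relative correction $+0.58\,\Gamma/M$, which the loop cancels almost entirely. Asymptotically the tree-level coefficient is $2L-\frac72$, while the complete one is $L-\frac52$.

For the minimal seesaw, Eq. (16) reduces to

$$
\sigma=\frac{\alpha_W^3\,(1+2t+5t^2)}{3072\,M_W^2}\;H\,m\,K_2(m),\qquad \alpha_W=\frac{g^2}{4\pi}.
\tag{18}
$$

This is about $0.15\,H$ fb at $\sqrt s=3M$.

No choice of $A_{NZ}$ can push the signal far below this case. For $\sqrt s\le2M$, $I$ is the integral of a square, so $K_1^2\le I_{NN}K_2$. Minimizing the first-order term over $A_{NZ}$ at fixed $b$ and $H$ gives

$$
\frac{\sigma(A_{NZ})}{\sigma(0)}\ \ge\ 1-\frac{\left(\sum_hz_\ell z_\nu\right)^2}{\sum_hz_\ell^2\,\sum_hz_\nu^2}=\frac{16t^2}{(1+5t^2)^2-4t^2}\simeq0.83 .
\tag{19}
$$

The bound is saturated as $m\to1$, where $I_{NN}$, $K_1$ and $K_2$ all behave as $(1-m)^4/4$. It reflects the fact that $Z$ exchange cannot cancel photon exchange for both beam chiralities at once.

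A sizable $H$ requires cancellations in the light neutrino masses, most naturally between nearly degenerate $N$'s [13]. For $z_N=0$ this affects only the resonant pair. The factor $b^2\Gamma/M$ is then replaced by $\int dp^2\sum_{ij}|\mathcal F_{ij}|^2/1024\pi^3$. Here $\mathcal F_{ij}$ is the lepton-number-violating propagator between two Yukawa vertices, equal to $y_iy_jM/(p^2-M^2+iM\Gamma)$ for a single $N$. For a pseudo-Dirac pair this multiplies the sum of the separate rates by the known factor $\Delta M^2/(\Delta M^2+\Gamma^2)$ [14].

In summary, Eqs. (12), (15) and (16) give the like-sign dilepton cross section in closed form, to first order in the neutrino width and for arbitrary neutral-current charges. Below and at the pair threshold, the singly resonant diagrams change the rate by large factors. Above it, the finite-width correction is meaningful only together with the loop term, which we have obtained for singlet neutrinos with $U(1)$ gauge couplings.

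We have not treated mixing with the electron, and hence the $t+u$ channel of Ref. [3], nor the region $\sqrt s<M$, where the rate is of second order. Corrections in $M_W^2/M^2$ will matter for $M$ below a few hundred GeV. Tree-level mixing shifts $z_N$ by terms of order $H$. These are formally power suppressed, but they compete with $\kappa$ for $M\lesssim2$ TeV and should be kept in the Born coupling. Radiative corrections independent of $y$, including initial-state radiation and forces between the slow $N$'s, must be added separately.

&nbsp;

[1] F. del Aguila, E. Laermann and P. Zerwas, Nucl. Phys. B **297**, 1 (1988); E. Ma and J. Pantaleone, Phys. Rev. D **40**, 2172 (1989).

[2] A. Hoefer and L. M. Sehgal, hep-ph/9603240.

[3] G. Cvetič, C. S. Kim and C. W. Kim, Phys. Rev. Lett. **82**, 4761 (1999), hep-ph/9812525.

[4] S. Banerjee, P. S. B. Dev, A. Ibarra, T. Mandal and M. Mitra, arXiv:1503.05491.

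[5] Y. Zhang and B. Zhang, arXiv:1805.09520.

[6] A. Das, S. Mandal, T. Nomura and S. Shil, arXiv:2202.13358; J. Nakajima *et al.*, arXiv:2203.06929.

[7] R. G. Stuart, Phys. Lett. B **262**, 113 (1991); A. Aeppli, G. J. van Oldenborgh and D. Wyler, Nucl. Phys. B **428**, 126 (1994).

[8] F. V. Tkachov, hep-ph/9802307.

[9] I. I. Bigi, V. S. Fadin and V. A. Khoze, Nucl. Phys. B **377**, 461 (1992); M. Beneke, J. Piclum and T. Rauh, arXiv:1312.4792.

[10] J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D **10**, 1145 (1974); M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B **261**, 379 (1985).

[11] N. I. Ussyukina and A. I. Davydychev, Phys. Lett. B **298**, 363 (1993).

[12] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B **222**, 83 (1983).

[13] J. Kersten and A. Yu. Smirnov, Phys. Rev. D **76**, 073005 (2007).

[14] G. Anamiati, M. Hirsch and E. Nardi, arXiv:1607.05641.
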